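\documentclass{article}

\usepackage[left=3cm,top=2cm,right=3cm,bottom=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{question}[definition]{Question}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}

\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\bL}{\mathbb L}
\newcommand{\bT}{\mathbb T}
\newcommand{\sO}{\mathcal O}
\newcommand{\C}{\mathcal C}
\newcommand{\moduli}{\overline{\mathcal M}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Ob}{\mathrm{Ob}}

\title{Gromov-Witten invariants of extremal rays on fourfolds}
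\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that every $K$-negative extremal ray of a smooth complex projective fourfold contains a class with a non-zero genus-$0$ Gromov-Witten invariant. The same holds in any dimension for a divisorial contraction whose general non-trivial fiber has dimension at most three. No assumption is made on the singularities of the exceptional divisor, and the moduli spaces involved may have excess dimension. As a consequence, the K\"ahler cone of a Fano fourfold is determined by its symplectic deformation class.
\end{abstract}

\tableofcontents

\section{Introduction}

In~\cite{R1}, Y. Ruan showed that Mori's extremal rays on surfaces and threefolds are detected by Gromov-Witten invariants, and therefore survive any deformation of the symplectic form. His argument uses the classification of threefold contractions in~\cite{Mori}. Let $X$ be a complex projective manifold of arbitrary dimension. Throughout, an \emph{extremal ray} is an extremal ray of $\overline{NE}(X)$ on which $K_X$ is negative.

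\begin{question}\label{Q}
Does every extremal ray of $X$ contain a class $\beta\neq0$ with a non-zero invariant $\langle\alpha_1,\cdots,\alpha_k\rangle^X_{0,\beta}$?
\end{question}

For rays of fiber type, the answer is affirmative by the argument of Koll\'ar~\cite{Kollar} and Ruan~\cite{R2}. There the curves pass through a very general point of $X$, so they are unobstructed. The positivity results for point descendants in~\cite{Starr} and~\cite{Wu} also concern curves through such a point. The curves of a birational ray never pass through one, and their virtual count has no evident sign.

In dimension four, small contractions were described by Kawamata~\cite{Kawamata1}. The serious case is the contraction of a divisor to a point. The description of this case in~\cite{Beltrametti} and~\cite{Fujita2} allows the divisor to be a singular, even non-normal, del Pezzo threefold. The lines on such a threefold can form a family of excess dimension.

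Our main result answers Question~\ref{Q} for all fourfolds.

\begin{theorem}\label{main}
Let $X$ be a smooth complex projective fourfold, $H$ an ample class and $R$ an extremal ray. Then there are a class $0\neq\beta\in R$ and an integer $j$ such that
$$\langle H^j,H^2,\cdots,H^2\rangle^X_{0,\beta}\neq 0,$$
where the number of insertions $H^2$, possibly zero, is fixed by the virtual dimension.
\end{theorem}

Theorem~\ref{main} is a special case of the following statement, in which $\dim X$ is arbitrary.

\begin{theorem}\label{general}
Let $\pi:X\to Y$ be the contraction of an extremal ray $R$ on a complex projective manifold. The conclusion of Theorem~\ref{main} holds in each of the following cases:
\begin{enumerate}
\item $\pi$ is of fiber type.
\item $\pi$ is small, and its fibers have dimension at most $2$.
\item $\pi$ is divisorial, and the exceptional divisor $E$ has canonical singularities along a general fiber of $E\to\pi(E)$.
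\item $\pi$ is divisorial, and a general fiber of $E\to\pi(E)$ has dimension at most $3$.
\end{enumerate}
\end{theorem}

The first case is due to Koll\'ar and Ruan. The second and third follow from dimension counts and an excess intersection formula. Most of the paper is devoted to the fourth.

\begin{corollary}\label{symplectic}
Let $X$ be a smooth complex projective fourfold.
\begin{enumerate}
\item $K_X$ is nef if and only if all genus-$0$ GW-invariants in classes $\beta$ with $K_X\cdot\beta<0$ vanish.
\item If $\omega$ is joined to a K\"ahler form by a path of symplectic forms, then $[\omega]$ is positive on every extremal ray.
\item If $X$ is Fano, the classes of such forms $\omega$ are exactly the K\"ahler classes. In particular, a symplectic deformation equivalence between Fano fourfolds identifies their Mori cones.
\end{enumerate}
\end{corollary}

For members of a smooth family of Fano manifolds, constancy of the Mori cone is a theorem of Wi\'sniewski~\cite{Wisniewski}.

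We now describe the proof of the divisorial case. The divisor $E$ is a local complete intersection. Hence irreducible rational curves through a smooth point $x\in E$ carry a perfect obstruction theory which is intrinsic to $E$. In Section~3 we compare it with the obstruction theory of $X$, and reduce the problem to the non-vanishing of one number $\nu$. This number is positive when the curves through $x$ form a family of the expected dimension.

In Section~4 we show that, for fibers of dimension at most three, excess dimension occurs only for lines on a possibly reducible del Pezzo threefold. If this threefold is irreducible of degree at most four, we compute $\nu$ by smoothing it. The smoothing need not extend to $X$. Otherwise the threefold contains a one-parameter family of planes, and the lines through $x$ form a pencil. The pencil contributes $-1$ to $\nu$. The only other possible contribution comes from a single embedded point, and we show that it is at least $2$. So the two contributions cannot cancel.

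Non-normal del Pezzo surfaces play a similar role in crepant contractions of Calabi-Yau threefolds. See the work of Gross~\cite{Gross} and Wilson~\cite{Wilson}.

\section{Preliminaries and notation}

Let $n=\dim X$, and let $\pi:X\to Y$ be the contraction of an extremal ray $R$. Curve classes are taken in $H_2(X,\mathbb Z)$ modulo torsion, and invariants are summed over the integral lifts. A class in $R$ is then determined by its degree with respect to an ample class $H$. We use the following facts from~\cite{KM} and~\cite{Kawamata2}:
\begin{enumerate}
\item[$\bullet$] The fibers of $\pi$ are connected. A line bundle of degree zero on $R$ is pulled back from $Y$.
\item[$\bullet$] The union of the positive-dimensional fibers is covered by rational curves with class in $R$.
\item[$\bullet$] If $\pi$ is divisorial, this union is a prime divisor $E$, and $E\cdot R<0$.
\end{enumerate}

Let $\rho:\C\to\moduli_{0,1}(X,\beta)$ be the universal curve, $u:\C\to X$ the universal map, $\sigma$ the marked section and $\bL$ its cotangent line. Put $\psi=c_1(\bL)$ and $\kappa=\rho_*u^*H^2$. The virtual dimension of $\moduli_{0,1}(X,\beta)$ is $n-2-K_X\cdot\beta$. With $k$ insertions $H^2$, we have
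\begin{equation}\label{primary}
\langle H^j,H^2,\cdots,H^2\rangle^X_{0,\beta}=\int_{[\moduli_{0,1}(X,\beta)]^\vir}\ev^*H^j\cdot\kappa^k.
\end{equation}

\begin{definition}
A class $\beta\in R$ is \emph{minimal at} $x\in X$ if it is the smallest class in $R$ of a rational curve through $x$. In that case we write $M_x=\ev^{-1}(x)\subset\moduli_{0,1}(X,\beta)$.
\end{definition}

Since $R$ is extremal, every component of a stable map of class $\beta$ has class in $R$. By minimality, a map in $M_x$ has just one non-constant component, which is birational onto its image. With one marked point, stability leaves no room for contracted components. Hence $M_x$ is a projective scheme, and $\rho$ restricts to a $\bP^1$-bundle over it.

The next lemma collects standard properties of unsplit families. For the ampleness of $\psi$, compare~\cite{Starr}.

\begin{lemma}\label{unsplit}
Suppose $\beta$ is minimal at $x$, and put $h=H\cdot\beta$.
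\begin{enumerate}
\item Let $T\subset M_x$ and $G\subset X$ be closed subschemes such that $u$ maps $\C_T$ into $G$. If a line bundle $N$ on $G$ has degree $k$ on the curves of $T$, then $u^*N\cong(\sO(\sigma)\otimes\rho^*\bL)^{\otimes k}$.
\item On $M_x$ we have $\kappa=h^2\psi$, and $\psi$ is ample.
\item The curves of an irreducible closed subset $T\subset M_x$ sweep out a variety of dimension $\dim T+1$. In particular $\dim M_x\leq\dim\pi^{-1}(\pi(x))-1$.
\item Suppose the curves of $T$ sweep out a variety $G$ which is smooth at $x$. Let $L$ be an ample line bundle on $G$ of degree one on these curves. Then $L^{\dim G}=1$, and every line bundle on $G$ is numerically a multiple of $L$.
\end{enumerate}
\end{lemma}

\begin{proof}
The two sides of (1) have the same degree on the fibers of $\rho$, and both are trivial along $\sigma$. So they are isomorphic.

It follows that $\kappa=h^2\rho_*(\sigma+\rho^*\psi)^2=h^2(-\psi+2\psi)=h^2\psi$. We may take $H$ very ample. Then $\kappa$ is the divisor of curves meeting a linear space of codimension two, so it is pulled back from the hyperplane class of the Chow variety. A point of $M_x$ is determined by its image curve and one of the finitely many preimages of $x$ on the normalization. Thus the map to the Chow variety is finite, and $\kappa$ is ample.

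Let $B\subset\C_T$ be an irreducible curve not contained in $\sigma$. Then $\sigma\cdot B$ and $\rho^*\psi\cdot B$ are non-negative and not both zero. By (1), $u^*H\cdot B>0$. So $u$ is generically finite on $\C_T$, which proves (3).

In (4), part (1) gives $u^*N\cong u^*L^{k}$, and $u:\C_T\to G$ is surjective. Hence $N\equiv kL$. A section of $L^m$ vanishing to order greater than $m$ at $x$ vanishes on all curves of $T$, so it is zero. Therefore $h^0(G,L^m)\leq\binom{m+\dim G}{\dim G}$, and $L^{\dim G}\leq 1$.
\end{proof}

\section{Minimal curves and their virtual classes}

\subsection{Contractions of fiber type and small contractions}

\begin{proposition}\label{easy}
Theorem~\ref{general} holds in cases (1) and (2).
\end{proposition}

\begin{proof}
In case (1), take $x\in X$ very general and $\beta$ minimal at $x$. All rational curves through $x$ are free. So $M_x$ is non-empty, smooth and of the expected dimension $k=-K_X\cdot\beta-2$. The invariant~\eqref{primary} with $j=n$ equals $H^n\int_{M_x}\kappa^k$, which is positive by Lemma~\ref{unsplit}.

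In case (2), let $\beta$ be the smallest class of a rational curve in $R$. It is minimal at every point in the image of $\ev$. This image has dimension at most $n-2$, and the fibers of $\ev$ have dimension at most $1$. Hence
$$\dim\moduli_{0,1}(X,\beta)\leq n-1\leq n-2-K_X\cdot\beta .$$
Every component has at least the virtual dimension. So equality holds for each component, and the virtual class is the fundamental class. Each component maps onto a variety of dimension $n-2$, and $\kappa$ is ample on the fibers. Therefore $\langle H^{n-2},H^2\rangle^X_{0,\beta}>0$.
\end{proof}

\subsection{The obstruction theory of the exceptional divisor}

From now on $\pi$ is divisorial with exceptional divisor $E$. Let $\beta$ be minimal at a very general point of $E$. Only finitely many classes in $R$ are smaller than $\beta$. So $\beta$ is minimal at every point of a dense open subset $U$ of the smooth locus of $E$. We shrink $U$ so that $\dim M_x$ is constant on it. Put
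$$a=-K_X\cdot\beta\geq1,\qquad b=-E\cdot\beta\geq1,\qquad h=H\cdot\beta.$$
By adjunction, $-K_E\cdot\beta=a+b$.

Let $W$ be a reduced projective local complete intersection. Its tangent complex $\bT_W$, the dual of the cotangent complex, is perfect in degrees $0,1$, and $h^1(\bT_W)$ is supported on the singular locus. If $f:\bP^1\to W$ meets the smooth locus, then $h^1(f^*\bT_W)$ has finite support. Hence, for every integer $t$,
\begin{equation}\label{perfect}
\mathbb H^2\big(\bP^1,f^*\bT_W(t)\big)=H^1\big(\bP^1,h^1(f^*\bT_W)(t)\big)=0.
\end{equation}
So the obstruction theory of~\cite[\S6]{BF} for maps to $W$ is perfect at such maps. The same is true for maps sending a marked point to a fixed smooth point $x\in W$. These are governed by $R\rho_*(u^*\bT_W(-\sigma))$, relative to the smooth stack of pointed domains.

Let $M_U\subset\moduli_{0,1}(X,\beta)$ be the open subscheme lying over $U$. The line bundle $u^*\sO(E)$ has negative degree on the fibers of the $\bP^1$-bundle $\C\to M_U$, so it has no sections. Hence $u$ factors through $E$ as a morphism of schemes. Thus $M_U$ and its fibers $M_x$ are also moduli spaces of maps to $E$. For $x\in U$, let $[M_x]^\vir$ be the class defined by $\bT_E$. It has dimension $a+b-2$. Define
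$$\nu=\int_{[M_x]^\vir}\psi^{a+b-2}.$$

\begin{proposition}\label{formula}
With $a-1$ insertions $H^2$, we have
$$\langle H^{n-1},H^2,\cdots,H^2\rangle^X_{0,\beta}=(-1)^{b-1}(b-1)!\;h^{2a-2}\,(H^{n-1}\cdot E)\;\nu .$$
In particular, $\nu$ does not depend on $x\in U$.
\end{proposition}

\begin{proof}
We have $\bT_E=[T_X|_E\to\sO_E(E)]$. On $M_U$ this gives a distinguished triangle
$$R\rho_*u^*\bT_E\to R\rho_*u^*T_X\to V[-1],\qquad V=R^1\rho_*u^*\sO(E),$$
where $V$ is locally free of rank $b-1$. By functoriality of the cotangent complex, the first arrow is compatible with the two obstruction theories. So the intrinsic normal cone lies in the vector bundle stack of the first theory, and this is a substack of the second with quotient $V$. It follows that
$$[M_U]^\vir_X=e(V)\cap[M_U]^\vir_E .$$

The complex $R\rho_*(u^*\bT_E(-\sigma))$ is the corresponding theory relative to the proper map $\ev:M_U\to U$. Since $U$ is smooth, base change~\cite[\S7]{BF} gives $x^![M_U]^\vir_E=[M_x]^\vir$.

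The class $\ev_*\big(\kappa^{a-1}\cap[\moduli_{0,1}(X,\beta)]^\vir\big)$ has dimension $n-1$ and is supported on $E$. So it equals $m[E]$, where
$$m=\int_{[M_x]^\vir}\kappa^{a-1}\,e(V).$$
Over $M_x$, Lemma~\ref{unsplit} gives $V=R^1\rho_*\sO(-b\sigma)\otimes\bL^{-b}$. The sequences
$$0\to\sO(-(i+1)\sigma)\to\sO(-i\sigma)\to\sigma_*\bL^{i}\to0$$
show that
\begin{equation}\label{pieces}
R^1\rho_*\sO(-b\sigma)\text{ has a filtration with quotients }\bL,\bL^2,\cdots,\bL^{b-1}.
\end{equation}
Hence $e(V)=(-1)^{b-1}(b-1)!\,\psi^{b-1}$. Now use $\kappa=h^2\psi$ and~\eqref{primary}.
\end{proof}

It remains to show $\nu\neq0$. Every component of $M_x$ has dimension at least $a+b-2$.

\begin{definition}
The ray $R$ \emph{has excess} if $\dim M_x>a+b-2$ for $x\in U$.
\end{definition}

\begin{corollary}\label{noexcess}
If $R$ has no excess, then $\nu>0$. This is the situation in case (3) of Theorem~\ref{general}.
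\end{corollary}

\begin{proof}
Without excess, $[M_x]^\vir$ is the fundamental class of the non-empty scheme $M_x$, and $\psi$ is ample.

In case (3), let $\tilde E\to E$ be a resolution which is an isomorphism over the smooth locus. Take $x$ very general. The general members of a component of $M_x$ lift to a family of free curves $\tilde\ell\subset\tilde E$ through $x$. Such a family has dimension at most $-K_{\tilde E}\cdot\tilde\ell-2$. Since the discrepancies are non-negative, this is at most $-K_E\cdot\beta-2=a+b-2$.
\end{proof}

\section{Rays with excess}

In this section $R$ has excess, and a general fiber of $E\to\pi(E)$ has dimension $r\leq3$. By Lemma~\ref{unsplit},
\begin{equation}\label{range}
a+b-2<\dim M_x\leq r-1,\qquad\text{so}\qquad 2\leq a+b\leq r\leq3 .
\end{equation}
One of $a,b$ equals $1$, so there is a line bundle $L$ on $X$ with $L\cdot\beta=1$. The line bundles $K_X+aL$ and $E+bL$ are pulled back from $Y$.

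\subsection{Reduction to del Pezzo threefolds}

Intersect the preimages of $\dim\pi(E)$ very general very ample divisors on $Y$. By Bertini's theorem we obtain a manifold $X'$ of dimension $r+1$, and $E\cap X'$ is a reduced divisor. Let $F$ be a connected component of $E\cap X'$. It is a fiber of $\pi$, and it may be reducible. Each of its irreducible components meets $U$. On $F$ the bundle $L$ is ample, and
$$K_{X'}|_F=-aL,\qquad \sO_F(F)=-bL,\qquad\omega_F=-(a+b)L .$$

Let $x\in U$ be a smooth point of $F$. Then $M_x$ and $[M_x]^\vir$ can be computed with $F$ in place of $E$. Indeed, near $F$ the subscheme $F\subset E$ is cut out by a regular sequence of functions from $Y$. Their pull-backs to $\C$ are constant along the fibers of $\rho$ and vanish on $\sigma$, so they are zero. The two obstruction theories agree because $N_{F/E}$ is trivial and $R\rho_*\sO(-\sigma)=0$.

\begin{lemma}\label{vanishing}
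We have $H^q(F,tL)=0$ for $0<q<r$ and all $t$. Moreover $\chi(\sO_F)=1$, and $\chi(F,tL)=0$ for $-(a+b)<t<0$.
\end{lemma}

\begin{proof}
The map $\pi|_{X'}$ is birational onto its image. For $t\geq-a$, relative Kawamata-Viehweg vanishing applies to $tL$ and to $tL-F$. Hence $H^q(F,tL)=0$ for $q>0$ and $t\geq-a$. By Serre duality, $H^q(F,tL)=0$ for $q<r$ and $t\leq-b$. By~\eqref{range}, every integer $t$ lies in one of these two ranges.

Since $F$ is reduced and connected, $h^0(\sO_F)=1$ and $H^0(F,tL)=0$ for $t<0$. Dually, $H^r(F,tL)=0$ for $t>-(a+b)$.
\end{proof}

\begin{lemma}\label{irreducible}
Suppose that on each irreducible component of $F$, every effective Cartier divisor is nef. Then $F$ is irreducible.
\end{lemma}

\begin{proof}
Let $F_1,F_2,\cdots$ be the components. They are Cartier divisors on $X'$. If there are at least two, then two of them meet. Since $r\geq2$, their intersection contains a curve $C$. For every $j$, the curve $C$ lies on a component different from $F_j$, and $F_j$ restricts to an effective Cartier divisor on that component. So $F_j\cdot C\geq0$ for all $j$. This contradicts $F\cdot C<0$.
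\end{proof}

\begin{lemma}\label{delpezzo}
We have $r=3$ and $a=b=1$.
\end{lemma}

\begin{proof}
Otherwise~\eqref{range} gives $a+b=r$ and $\dim M_x=r-1$. The polynomial $\chi(F,tL)$ takes the values $1,0,\cdots,0,(-1)^r$ at $t=0,-1,\cdots,-r$. Its $r$-th finite difference is therefore $L^r\cdot F=2$.

On the other hand, each component of $F$ is swept out by the curves through one of its general points. By Lemma~\ref{unsplit}, each component has degree one, and its line bundles are numerically multiples of $L$. Lemma~\ref{irreducible} shows that $F$ is irreducible. Thus $L^r\cdot F=1$, a contradiction.
\end{proof}

We need three classical results. Varieties in them are integral and projective, but need not be normal.

\begin{enumerate}
\item[(A)] (Fujita~\cite[\S6]{Fujita1}, \cite{Fujita2}.) Let $G$ be a Gorenstein threefold and $L$ an ample line bundle. Suppose $\omega_G=-2L$, and $H^1(G,tL)=H^2(G,tL)=0$ for all $t$. Put $d=L^3$. If $d\geq3$, then $L$ is very ample. For $d=1,2,3,4$, the pair $(G,L)$ is respectively a sextic in $\bP(1,1,1,2,3)$, a quartic in $\bP(1,1,1,1,2)$, a cubic in $\bP^4$, or a complete intersection of two quadrics in $\bP^5$.
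\item[(B)] (Fujita~\cite[\S4]{Fujita3}, \cite[\S5]{Fujita1}.) A polarized threefold $(G,L)$ has sectional genus $g\geq0$. If $G$ is normal and $g=0$, then $L$ is very ample and embeds $G$ as a variety of minimal degree. Thus $G$ is $\bP^3$, a quadric, a smooth rational normal scroll, or a cone.
\item[(C)] (B. Segre~\cite{Segre}, see also~\cite{Rogora}.) If a threefold in projective space contains a family of lines of dimension at least three, then it is a linear space, a quadric, or the union of a one-parameter family of planes.
\end{enumerate}

\begin{proposition}\label{dichotomy}
One of the following holds:
\begin{enumerate}
\item $F$ is irreducible, and is one of the four weighted complete intersections in (A).
\item Some component $G$ of $F$ is embedded by $L$ as a threefold of degree at least $4$ which is the union of a one-parameter family of planes.
\end{enumerate}
\end{proposition}

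\begin{proof}
Suppose $F$ is irreducible. By Lemmas~\ref{vanishing} and~\ref{delpezzo}, (A) applies. If $d\leq4$ we are in the first case. If $d\geq5$, then $L$ is very ample. Because $R$ has excess, infinitely many lines pass through a general point of $F$. So the lines on $F$ form a family of dimension at least three, and (C) gives the second case.

Suppose $F$ is reducible, and let $G$ be a component. By adjunction $\omega_G=-2L-D$, where $D=(F-G)|_G$ is effective and non-zero. Hence
$$2g(G,L)-2=(\omega_G+2L)\cdot L^2=-D\cdot L^2<0,$$
and $g(G,L)=0$ by (B). If $G$ were singular in codimension one, the conductor would make the sectional genus of its normalization negative. So $G$ is regular in codimension one. Being Cohen-Macaulay, it is normal. Thus $G$ has minimal degree.

Now $\bP^3$, three-dimensional quadrics and cones have Picard number one. The only smooth scroll of degree less than $4$ is $\bP^1\times\bP^2$. On all of these varieties, effective Cartier divisors are nef. By Lemma~\ref{irreducible}, some component of $F$ is a smooth scroll of degree at least $4$.
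\end{proof}

\subsection{Complete intersections}

\begin{proposition}\label{ci}
In the first case of Proposition~\ref{dichotomy}, we have $\nu>0$.
\end{proposition}

\begin{proof}
Since $L$ is an ample line bundle, two consecutive powers of it are generated by global sections. So $F$ avoids the points of the weighted projective space with non-trivial stabilizer. Deforming the equations, we get a flat projective family $\mathcal F\to S$ of local complete intersections over a smooth pointed curve $(S,0)$. It carries a relatively ample extension of $L$, its special fiber is $F$, and its general fiber is smooth. After an \'etale base change, $x$ extends to a section $x(s)$ in the smooth locus of $\mathcal F\to S$.

Consider one-pointed genus-$0$ stable maps of $L$-degree one to the fibers, with the marked point sent to $x(s)$. Their moduli space is proper over $S$, and its special fiber is $M_x$. All domains are irreducible because the degree is one. By~\eqref{perfect}, the complex $R\rho_*(u^*\bT_{\mathcal F/S}(-\sigma))$ gives a perfect relative obstruction theory of virtual dimension zero. Hence the virtual degree of the fibers is constant~\cite[\S7]{BF}.

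On a smooth fiber, the virtual degree does not depend on the chosen point. At a very general point all lines are free, so it is the number of lines through that point. Smooth del Pezzo threefolds of degree at most four are covered by lines~\cite{IP}. So this number is positive.
\end{proof}

\subsection{Families of planes}

Now let $G\subset F$ be as in the second case of Proposition~\ref{dichotomy}, and let $d\geq4$ be its degree. Let $B$ be the normalization of an irreducible projective curve in the Grassmannian whose planes cover $G$. Denote the universal plane by $\mathcal P\to B$, with its generically finite map $\mu:\mathcal P\to G$. By Proposition~\ref{formula}, we may compute $\nu$ at a general point $x\in G$.

\begin{lemma}\label{pencil}
The map $\mu$ is birational. If $P$ is the plane of the family through $x$, then every line in $F$ through $x$ lies in $P$.
\end{lemma}

\begin{proof}
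Suppose $\deg\mu>1$. Two planes through a general point of $G$ lie in the embedded tangent space at that point, so they meet in a line. A general plane of the family is not covered by finitely many lines, so it meets infinitely many of the other planes in lines. Since $B$ is irreducible, any two planes of the family then share a line. Such planes either all lie in one $\bP^3$ or all contain one line. The first is impossible since $d\geq4$. In the second, two distinct planes do not meet at a general point of $G$. So $\mu$ is birational.

A line through $x$ lies in $G$, and it lifts to a curve $\ell\subset\mathcal P$ with $\mu^*L\cdot\ell=1$. Suppose $\ell$ dominates $B$. Then $B=\bP^1$ and $\mathcal P=\bP(\sO(a_1)\oplus\sO(a_2)\oplus\sO(a_3))$, with $a_1\leq a_2\leq a_3$ and $a_1+a_2+a_3=d$. So $a_3\geq2$. The class $\mu^*L-a_3P$ is effective, and $\ell$ passes through a general point of $\mathcal P$. Hence $1\geq a_3(P\cdot\ell)\geq2$, which is absurd.
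\end{proof}

Thus the reduced scheme of $M_x$ is the pencil $\Lambda\cong\bP^1$ of lines in $P$ through $x$. The bundle $\bL$ has degree one on $\Lambda$.

Let $N=N_{P/X'}$. It has rank two, and $\det N=\sO_P(-2)$ because $-K_{X'}|_P=\sO_P(1)$. The derivative of the family of planes is a section $s\in H^0(P,N)$. It does not vanish at $x$, since $\mu$ is an isomorphism near $x$.

\begin{lemma}\label{focal}
The zero scheme $Z$ of $s$ is either empty or a single reduced point.
\end{lemma}

\begin{proof}
The first order deformation of $P$ takes place inside $G$, so it is a homomorphism $I_{P/G}\to\sO_P$. The ideal $I_{P/X'}$ surjects onto $I_{P/G}$. Hence the image of this homomorphism is $I_Z$. The ideal of $P$ in the projective space containing $G$ also surjects onto $I_{P/G}$, and the corresponding conormal bundle is a sum of copies of $\sO_P(-1)$. So $I_Z$ is generated by linear forms. Therefore $Z$ is empty, a reduced point, or a reduced line.

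If $Z$ is a line, there is an exact sequence
$$0\to\sO_P(1)\to N\to\sO_P(-3)\to0 .$$
So $h^0(N)=3$ and $h^1(N)=0$, and $P$ moves in $X'$ in a family of dimension three. Its members are copies of $\bP^2$ on which $L$ has degree one and $\sO(F)$ is negative. Hence they lie in $F$. The total space of this family has dimension five and maps to the threefold $F$. So infinitely many members pass through $x$. This contradicts Lemma~\ref{pencil}.
\end{proof}

We obtain an exact sequence
\begin{equation}\label{koszul}
0\to\sO_P\to N\to I_Z(-2)\to0 .
\end{equation}
If $Z$ is a point, let $\ell_0\in\Lambda$ be the line through it. Denote by $\Ob$ the restriction to $\Lambda$ of the obstruction sheaf of $M_x$.

\begin{lemma}\label{ob}
\mbox{}
\begin{enumerate}
\item The tangent space of $M_x$ has dimension one at lines missing $Z$, and dimension two at $\ell_0$.
\item The torsion of $\Ob$ is zero if $Z=\emptyset$. Otherwise it has length one and is supported at $\ell_0$. The quotient of $\Ob$ by its torsion is a line bundle of degree $-1$.
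\end{enumerate}
\end{lemma}

\begin{proof}
The tangent space at $\ell$ is $H^0(N_{\ell/X'}(-x))$. Since $N_{\ell/P}=\sO(1)$, it has dimension $1+h^0(N|_\ell(-1))$. If $\ell$ misses $Z$, then $N|_\ell=\sO\oplus\sO(-2)$. On $\ell_0$ the section $s$ has one simple zero, so $N|_{\ell_0}=\sO(1)\oplus\sO(-3)$. This proves (1).

Over $\Lambda$, the universal map $u$ is the blow-up of $P$ at $x$. We have $R^1\rho_*(u^*T_P(-\sigma))=0$. By Lemma~\ref{unsplit} and~\eqref{pieces}, we also have $R\rho_*(u^*\sO(F)(-\sigma))=\sO_\Lambda[-1]$. Thus $\bT_F=[T_{X'}|_F\to\sO_F(F)]$ and~\eqref{perfect} give an exact sequence
$$0\to\Ob\to R^1\rho_*\big(u^*N(-\sigma)\big)\to\sO_\Lambda\to0 .$$
Since $x\notin Z$, the sequence~\eqref{koszul} stays exact after pulling back by $u$. As $R\rho_*\sO(-\sigma)=0$, it yields
$$0\to\rho_*\sO_{u^{-1}(Z)}\to R^1\rho_*\big(u^*N(-\sigma)\big)\to R^1\rho_*\big(u^*\sO_P(-2)(-\sigma)\big)\to0 .$$
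The last term is $R^1\rho_*\sO(-3\sigma)\otimes\bL^{-2}$. By~\eqref{pieces}, it is locally free of rank two and degree $-1$. Part (2) follows from the two sequences.
\end{proof}

\begin{proposition}\label{planes}
If $Z=\emptyset$, then $\nu=-1$. If $Z$ is a point, then $\nu\geq1$.
\end{proposition}

\begin{proof}
If $Z=\emptyset$, then $M_x=\Lambda$ is smooth by Lemma~\ref{ob}, and $\nu=\deg\Ob=-1$. Assume now that $Z$ is a point.

\medskip
\noindent\textbf{\underline{Step 1}}\qquad The local equations at $\ell_0$.

The virtual dimension is zero, so the tangent and obstruction spaces at $\ell_0$ both have dimension two. Hence the completed local ring of $M_x$ is $\bC[[v,w]]/(g_1,g_2)$, and the obstruction sheaf is the cokernel of the Jacobian matrix of $(g_1,g_2)$. Choose coordinates with $\Lambda=\{v=0\}$, and write $g_i=vh_i$. Then $h_1$ and $h_2$ vanish at the origin, and
$$\Ob=\operatorname{coker}\Big(\big(h_1(0,w),h_2(0,w)\big):\bC[[w]]\to\bC[[w]]^{2}\Big).$$
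Its torsion has length one. So one of the $h_i(0,w)$, say the first, has a simple zero, and we may take $w=h_1$ as a coordinate. The function $h_2$ is not divisible by $w$, because the reduced scheme of $M_x$ is $\Lambda$. Therefore
$$J:=(g_1,g_2)=v\cdot(w,v^k)\qquad\text{for some }k\geq1 .$$

\medskip
\noindent\textbf{\underline{Step 2}}\qquad The components of the virtual normal cone.

Represent the tangent-obstruction complex of $M_x$ by vector bundles $[A_0\to A_1]$. They have the same rank $c$. The virtual normal cone $C\subset A_1$ has pure dimension $c$, and $\nu$ is the degree of its intersection with the zero section.

Away from $\ell_0$ the scheme $M_x$ is smooth, so there $C$ is the image of $A_0\to A_1$. Its closure is a subbundle $A'\subset A_1|_\Lambda$, and it occurs in $[C]$ with multiplicity one. The quotient $A_1|_\Lambda/A'$ is $\Ob$ modulo torsion. By Lemma~\ref{ob}, this component contributes $-1$.

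Any other component lies in the fiber of $A_1$ over $\ell_0$ and has dimension $c$. So it is the whole fiber, which meets the zero section in one point. If $m$ is its multiplicity in $[C]$, then
$$\nu=-1+m .$$

\medskip
\noindent\textbf{\underline{Step 3}}\qquad The multiplicity.

The number $m$ depends only on the intrinsic normal cone. So it can be computed from the normal cone of the ideal $J$. Multiplication by powers of $v$ identifies the Rees algebra of $J$ with that of the regular sequence $(w,v^k)$. Hence
$$\bigoplus_{i\geq0}J^i/J^{i+1}=\bC[[v,w]][S,T]\big/\big(wT-v^kS,\;vw,\;v^{k+1}\big).$$
At the generic point of $\{v=w=0\}$ the element $T$ is invertible, and $w=v^kS/T$. The local ring there is $\bC(S,T)[v]/(v^{k+1})$. Thus $m=k+1$, and $\nu=k\geq1$.
\end{proof}

\section{Non-vanishing and symplectic deformations}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{general}]
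Cases (1) and (2) are Proposition~\ref{easy}. In cases (3) and (4), it suffices by Proposition~\ref{formula} to show $\nu\neq0$. Corollary~\ref{noexcess} does this in case (3), and in case (4) when there is no excess. When there is excess, apply Propositions~\ref{dichotomy}, \ref{ci} and~\ref{planes}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
On a fourfold, the fibers of a small contraction have dimension at most two. Those of a divisorial contraction have dimension at most three. So Theorem~\ref{general} applies to every extremal ray.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{symplectic}]
If $K_X$ is nef, there are no curves with $K_X\cdot\beta<0$. Otherwise the cone theorem provides an extremal ray, and Theorem~\ref{main} applies. This proves (1).

The algebraic invariants agree with the symplectic ones~\cite{LT},~\cite{Siebert}, and the latter are constant along a path of symplectic forms. So the class $\beta$ of Theorem~\ref{main} is represented by a non-constant $J$-holomorphic stable map for any $\omega$-compatible almost complex structure $J$. Hence $\omega\cdot\beta>0$, which is (2).

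If $X$ is Fano, then $H^2(X,\mathbb R)$ is spanned by divisors, and $\overline{NE}(X)$ is generated by finitely many extremal rays. By (2) and Kleiman's criterion, $[\omega]$ lies in the ample cone, which is the K\"ahler cone. The converse is clear. The Mori cone is dual to the closure of this cone, and (3) follows.
\end{proof}

\subsection{Examples and remarks}

\begin{example}
Suppose $X$ is a fourfold and $E=\bP^3$ has normal bundle $\sO(-b)$, with $b=1,2,3$. Then $a=4-b$, $M_x=\bP^2$ and $\nu=1$. By Proposition~\ref{formula}, the invariant has sign $(-1)^{b-1}$. So it can be negative even when $E$ is smooth. If instead $E$ is a smooth cubic threefold with normal bundle $\sO(-1)$, then $a=b=1$, and $\nu=6$ counts the lines through a general point.
\end{example}

\begin{remark}
We do not need to know which of the threefolds in Proposition~\ref{dichotomy} occur in a contraction. Since $\nu$ is intrinsic to $F$, Proposition~\ref{ci} uses only an abstract smoothing of $F$. Proposition~\ref{planes} uses no smoothing at all.
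\end{remark}

\begin{remark}
Question~\ref{Q} is not settled here in dimension five or more. For fivefolds, Theorem~\ref{general} leaves two cases: a divisor with non-canonical singularities contracted to a point, and a small contraction with a three-dimensional fiber.
\end{remark}

\end{document}
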